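\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\Bif}{\operatorname{Bif}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Siegel disks of H\'enon maps beyond small Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quadratic H\'enon maps with a fixed point of multipliers $e^{2\pi i\theta}$ and $\mu$, in the whole dissipative range $|\mu|<1$. We extend Yoccoz's theorem to this range: if $\theta$ is not a Brjuno number, the fixed point is non-linearizable for all $\mu$ outside a set of zero capacity.

In contrast, the stability of Siegel disks that renormalization provides at small Jacobians is not global. Every interval contains rotation numbers with golden-mean tail, and a set of rotation numbers of positive measure, for which the Siegel disk bifurcates on a non-polar set of dissipative Jacobians. We also show that the Jordan curve property of the boundary can be lost only at a bifurcation.
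\end{abstract}

\maketitle

\section{Introduction}

The basic example of a small divisor problem in holomorphic dynamics is the polynomial
$$P_\theta(z)=e^{2\pi i\theta}z+z^2 .$$
Let $p_n/q_n$ be the convergents of the irrational number $\theta$. By theorems of Brjuno and Yoccoz \cite{Yo}, $P_\theta$ has a Siegel disk at the origin exactly when
$$B(\theta)=\sum_{n\ge0}\frac{\log q_{n+1}}{q_n}<\infty .$$
The conformal radius of this disk is comparable to $e^{-B(\theta)}$; the upper bound is due to Buff and Ch\'eritat \cite{BC1}. The necessity of the Brjuno condition has recently been proved for all polynomials by Dudko, Luo and Zhang \cite{DLZ}, and for all rational maps by Geyer \cite{Ge}.

For the golden mean $\theta_*=(\sqrt5-1)/2$, the boundary of the disk has universal small-scale geometry. Gaidashev and Yampolsky \cite{GY} explained this by proving that the renormalization fixed point is hyperbolic. Dudko, Lyubich and Selinger \cite{DLS} treated all periodic continued fractions.

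The fixed point of \cite{GY} remains hyperbolic among dissipative maps of two variables. Gaidashev, Radu and Yampolsky \cite{GRY} deduced that the golden-mean Siegel disk of a H\'enon map with small Jacobian is bounded by a Jordan curve. The geometry of this curve was studied in \cite{YY1,Ya}, and numerically in \cite{IK}. The theorems in these papers are perturbative. It is natural to ask how much of the one-dimensional theory survives when the Jacobian is only assumed to have modulus less than one.

We give a positive answer for the arithmetic. The Brjuno condition remains optimal outside a polar set of Jacobians, and the Brjuno sum gives the size of the disk on average.

For stability the answer is negative. The boundary curve of \cite{GRY} is built from a hyperbolic fixed point by limits of analytic operations. If the same picture were valid for every Jacobian, the curve would move holomorphically throughout the dissipative range. We prove that this is impossible for a dense set of \emph{noble} rotation numbers, that is, numbers whose continued fraction ends in ones. The cause is that a quadratic H\'enon map, unlike a quadratic polynomial, can have a parabolic fixed point with more than one cycle of petals. These bifurcations concern the Siegel disk itself. They differ from the instability of the Julia set found in \cite{YY2}.

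The results fall short of a complete picture in three ways. We do not decide whether the boundary is a Jordan curve for all dissipative Jacobians. We do not decide whether bifurcations occur for $\theta_*$ itself. Finally, we do not know whether the exceptional polar set is empty.

Several ideas come from one variable. The use of potential theory in the parameter to prove divergence follows P\'erez-Marco \cite{PM}; here, however, the linear part varies and the dependence on the parameter is not polynomial. The link between holomorphic motions and harmonicity of the logarithm of the conformal radius is due to Sullivan (see \cite{Za}). For cubic polynomials, Ch\'eritat \cite{Ch} related the failure of harmonicity to degenerate parabolic points. For $P_\theta$, the asymptotics of the radius near a rational number appear in \cite{BC2}.

\subsection*{Structure of the paper}
Section \ref{sec:def} contains the definitions and the main statements. In \S\ref{sec:par} we introduce the parabolic coefficients and state Theorem \ref{asym}, which computes the radius of a Siegel disk near a parabolic point of any multiplicity. Its proof is postponed until \S\ref{sec:proof}. Optimality of the Brjuno condition is proved in \S\ref{sec:brj}. Stable families are the subject of \S\ref{sec:stab}, and bifurcations are constructed in \S\ref{sec:bif}.

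\section{Siegel disks in the H\'enon family}\label{sec:def}

A quadratic H\'enon map with a fixed point of multipliers $\lambda,\mu$ is affinely conjugate to
$$H_{\lambda,\mu}(x,y)=\big((\lambda+\mu)x+x^2-\lambda\mu y,\ x\big).$$
Its Jacobian is $\lambda\mu$. We write $\lambda=e^{2\pi i\theta}$. Unless stated otherwise, $\theta\in(0,1)$ is irrational and $\mu$ lies in the unit disk $\DD$. We allow $\mu=0$, which corresponds to $P_\theta$.

There is a unique formal curve $\varphi$ through the origin with $\varphi'(0)=(1,1/\lambda)$ and $H_{\lambda,\mu}(\varphi(z))=\varphi(\lambda z)$. It has the form $\varphi(z)=(u(z),u(z/\lambda))$, where
\begin{equation}\label{eq:u}
u(\lambda z)-(\lambda+\mu)u(z)+\lambda\mu\,u(z/\lambda)=u(z)^2 .
\end{equation}
The coefficients of $u=\sum c_nz^n$ are given by $c_1=1$ and
\begin{equation}\label{eq:rec}
d_nc_n=\sum_{j=1}^{n-1}c_jc_{n-j},\qquad d_n=(\lambda^n-\lambda)(1-\mu\lambda^{-n}).
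\end{equation}
Let $r=r(\theta,\mu)$ be the radius of convergence of $u$. If the fixed point is linearizable, then $r>0$. When $r>0$, the \emph{Siegel disk} is $\Delta_{\theta,\mu}=\varphi(\{|z|<r\})$.

By (\ref{eq:u}), the maximum $M$ of $|u|$ on a circle $|z|=s<r$ satisfies $M^2\le4M$. Hence
\begin{equation}\label{eq:four}
|u(z)|\le4\quad\text{for }|z|<r,\qquad |c_n|r^n\le4 .
\end{equation}

\begin{defn}
The disk $\Delta_{\theta,\mu}$ is \emph{Jordan} if $\varphi$ extends continuously to $|z|\le r$. For a Brjuno number $\theta$, the \emph{bifurcation locus} $\Bif(\theta)$ is the set of $\mu\in\DD$ near which $\log r(\theta,\cdot)$ is not harmonic.
\end{defn}

A continuous extension is automatically injective. Indeed, suppose $\varphi(z)=\varphi(z')$. Iterating the map gives $\varphi(tz)=\varphi(tz')$ for $|t|=1$, and hence for $|t|\le1$. Differentiating at $t=0$ gives $z=z'$. Thus $\partial\Delta_{\theta,\mu}=\varphi(\{|z|=r\})$ is a Jordan curve on which the map is conjugate to the rotation.

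\subsection{Statement of results}

\begin{thm}\label{mainA}\leavevmode
\begin{itemize}
\item[(i)] If $B(\theta)=\infty$, then $r(\theta,\mu)=0$ for all $\mu\in\DD$ outside a polar set, which may depend on $\theta$.
\item[(ii)] There is an absolute constant $K$ such that, if $B(\theta)<\infty$, then for all $\mu\in\DD$ and $0\le s<1$,
\begin{gather*}
\log r(\theta,\mu)\ge -B(\theta)-K+\log(1-|\mu|),\\
\int_0^1\log r(\theta,se^{2\pi it})\,dt\le -B(\theta)+K .
\end{gather*}
\item[(iii)] For almost every $\mu\in\DD$, every $\theta$ with $r(\theta,\mu)>0$ satisfies $\log q_{n+1}=O(q_n\log q_n)$.
\end{itemize}
\end{thm}

The next theorem explains the term ``bifurcation locus''.

\begin{thm}\label{mainB}
Let $\theta$ be a Brjuno number and let $\Omega\subset\DD$ be open and connected.
\begin{itemize}
\item[(i)] Suppose that $\Omega\cap\Bif(\theta)=\emptyset$, and that $\Delta_{\theta,\mu}$ is Jordan for a set of $\mu\in\Omega$ of positive area. Then it is Jordan for all $\mu\in\Omega$. Locally in $\mu$, its boundary points move holomorphically, compatibly with the dynamics.
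\item[(ii)] Suppose that $\Delta_{\theta,\mu}$ is Jordan for all $\mu\in\Omega$, and that some holomorphic map $\xi:\Omega\to\CC^2$ satisfies $\xi(\mu)\in\partial\Delta_{\theta,\mu}$. Then $\Omega\cap\Bif(\theta)=\emptyset$.
\end{itemize}
\end{thm}

\begin{thm}\label{mainC}\leavevmode
\begin{itemize}
\item[(i)] Every open subinterval of $(0,1)$ contains infinitely many noble numbers $\theta$, and a set of Diophantine numbers $\theta$ of positive measure, for which $\Bif(\theta)$ is non-polar.
\item[(ii)] There is $\mu_*\in\DD$ for which $\log r(\theta,\mu_*)+B(\theta)$ is not bounded above on the noble numbers.
\end{itemize}
\end{thm}

By Theorem \ref{mainC}(ii), the average in Theorem \ref{mainA}(ii) cannot be replaced by a pointwise bound.

The main theorem of \cite{GRY} states that $\Delta_{\theta_*,\mu}$ is Jordan for all sufficiently small $\mu$. Together with Theorems \ref{mainB} and \ref{mainC}, it gives:

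\begin{cor}
For the golden mean, either $\Bif(\theta_*)\ne\emptyset$ or the Siegel disk is Jordan for every dissipative Jacobian. For each rotation number in Theorem \ref{mainC}(i), there are uncountably many $\mu\in\DD$ near which the Siegel disks are not Jordan disks with a holomorphically moving boundary point.
\end{cor}

\section{Parabolic coefficients}\label{sec:par}

Fix a reduced fraction $p/q\in(0,1)$ and put $\zeta=e^{2\pi ip/q}$. For $\lambda=\zeta$, the recursion (\ref{eq:rec}) defines $c_1,\dots,c_q$, while $d_{q+1}=0$. Set
$$C_{p/q}(\mu)=\sum_{j=1}^{q}c_jc_{q+1-j}.$$
This is a homogeneous polynomial of degree $q-1$ in $1/d_2,\dots,1/d_q$. It is therefore a rational function of $\mu$, whose poles are $q$-th roots of unity.

\subsection{The normal form}
Let $|\mu_0|\le1$ and $\mu_0^q\ne1$. For $(\lambda,\mu)$ near $(\zeta,\mu_0)$ we look for formal series
$$U(z)=z+\sum_{n\ge2}U_nz^n,\qquad g(z)=\sum_{n\ge1} g_nz^n=\lambda z\Big(1+\sum_{l\ge1}A_lz^{lq}\Big)$$
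such that $U\circ g-(\lambda+\mu)U+\lambda\mu\,U\circ g^{-1}=U^2$. In degree $n$, this equation expresses
$$(1-\mu\lambda^{-n})\big((\lambda^n-\lambda)U_n+g_n\big)$$
through coefficients of lower degree. If $n\equiv1\pmod q$, we put $U_n=0$ and solve for $g_n$. Otherwise $g_n=0$, and we solve for $U_n$.

Each coefficient is holomorphic near $(\zeta,\mu_0)$. The formal curve $\Gamma=(U,U\circ g^{-1})$ satisfies $H_{\lambda,\mu}\circ\Gamma=\Gamma\circ g$, and
\begin{equation}\label{eq:A1}
(\zeta-\mu)A_1(\zeta,\mu)=C_{p/q}(\mu).
\end{equation}

\begin{lem}\label{finite}
There is $\nu\ge1$ with $A_\nu(\zeta,\mu_0)\ne0$.
\end{lem}
\begin{proof}
Put $H=H_{\zeta,\mu_0}$. As in (\ref{eq:four}), every periodic orbit lies in $\{|x|,|y|\le4\}$. The fixed points of $H^q$ thus form a compact algebraic set, which is finite. By the Nullstellensatz, the local ideal generated by the components of $H^q-\mathrm{id}$ contains a power of $x$. If all $A_l$ vanished, then $H^q\circ\Gamma=\Gamma$, and a power of $U$ would be zero.
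\end{proof}

\subsection{The limiting vector field}
For a polynomial
$$X(Z)=Z\Big(1+\sum_{l=1}^m a_lZ^{lq}\Big),$$
let $\psi(t)=t+\cdots$ be the formal solution of $t\psi'=X(\psi)$. Denote its radius of convergence by $R(X)$. By uniqueness, $\psi(\zeta t)=\zeta\psi(t)$.

\begin{lem}\label{radius}
The function $\psi$ is univalent on $|t|<R(X)$. Moreover, $1/R(X)$ is comparable to $\max_l|a_l|^{1/(lq)}$, with constants depending only on $m$ and $q$.
\end{lem}
\begin{proof}
If all $|a_l|\le1$, then $\psi$ is majorized by the solution of $y=t+\sum_{l\le m}y^{lq+1}$. So $R(X)$ is bounded below.

If $\psi(t)=\psi(t')$, uniqueness for the differential equation gives $\psi(st)=\psi(st')$ for $0<s\le1$. Letting $s\to0$, we get $t=t'$.

If $R(X)\ge1$, the Koebe theorems bound $X=\psi^{-1}\cdot(\psi'\circ\psi^{-1})$ on $|Z|\le1/8$. So the $a_l$ are bounded. The general case follows by rescaling $Z$.
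\end{proof}

Write $\delta=\theta-p/q$. We call an irrational $\theta$ \emph{admissible} for $p/q$ if
$$|\lambda^n-1|\ge\min(|\delta|,n^{-2})\qquad\text{for all }n\ge1 .$$

\begin{lem}\label{adm}
If $p/q=[0;b_1,\dots,b_k]$, the noble numbers
$$\theta^{(A)}=[0;b_1,\dots,b_k,A,1,1,\dots],\qquad A\ge1,$$
are admissible. Every one-sided neighborhood of $p/q$ contains infinitely many such numbers, and a set of admissible numbers of positive measure.
\end{lem}
\begin{proof}
We use $|\lambda^n-1|\ge4\|n\theta\|$, where $\|\cdot\|$ is the distance to $\mathbb Z$. Let $Q$ be the denominator following $q$ for $\theta=\theta^{(A)}$. By best approximation, $\|n\theta\|\ge q|\delta|$ for $n<Q$, and $\|n\theta\|\ge1/(4n)$ for $n\ge Q$. The two expansions of $p/q$ give the two signs of $\delta$.

Now suppose that $t\le|\delta|\le2t$ and $\theta$ is not admissible. Then $|n\theta-j|<\min(|\delta|,n^{-2})$ for some $j$ and $n$. This forces $0<|j/n-p/q|\le4t$, so $n\ge1/(4qt)$. The set of such $\theta$ has measure at most
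$$\sum_{n\ge1/(4qt)}2(8nt+1)n^{-3}=O(t^2).\qedhere$$
\end{proof}

\begin{thm}\label{asym}
Let $\theta_k=p/q+\delta_k$ be admissible, with $\delta_k\to0$. Let $\mu_k\to\mu_0$, where $\mu_0^q\ne1$ and $(1-|\mu_k|)/|\delta_k|\to+\infty$. Fix $\gamma>0$ and put
$$\rho_k=|\delta_k|^\gamma,\qquad a_{l,k}=\frac{A_l(\lambda_k,\mu_k)\,\rho_k^{lq}}{2\pi i\delta_k}.$$
Suppose that $a_{l,k}\to a_l$ for $l\le m$. Suppose also that, for some $\beta>0$, we have $a_{l,k}=O(|\delta_k|^\beta)$ for each $l>m$. Then
$$\liminf_{k\to\infty} r(\theta_k,\mu_k)/\rho_k\ge R(X).$$
If $a_m\ne0$, then $r(\theta_k,\mu_k)/\rho_k\to R(X)$.
\end{thm}

Note that $\mu_0$ may lie on the unit circle.

\section{Optimality of the Brjuno condition}\label{sec:brj}

In this section $K$ denotes constants that may change from line to line. We use two published results. The first is the theorem of Buff and Ch\'eritat \cite{BC1}: there is an absolute constant $K$ such that
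\begin{equation}\label{eq:BC}
\log r(\theta,0)\le K-B(\theta)\qquad\text{whenever }B(\theta)<\infty .
\end{equation}
The second is Davie's lemma (\cite{Da}, see also \cite{CM}). For each irrational $\theta$ there is a function $D\ge0$ on the non-negative integers with $D(0)=0$ and
\begin{gather*}
D(j)+D(k)\le D(j+k),\qquad -\log|\lambda^k-1|\le D(k)-D(k-1),\\
D(k)\le k\Big(K+\sum_{q_j\le k}\frac{\log q_{j+1}}{q_j}\Big),
\end{gather*}
where $K$ is absolute.

For $n\ge2$ put
$$B_n=\sum_{j<n}\frac{\log q_{j+1}}{q_j},\qquad v_n(\mu)=\frac1{q_n}\log|C_{p_n/q_n}(\mu)|-B_n .$$

\begin{lem}\label{compact}
The functions $v_n$ are subharmonic in $\DD$. There is an absolute constant $K$ such that
$$v_n(\mu)\le K-\log(1-|\mu|),\qquad v_n(0)\ge-K .$$
\end{lem}
\begin{proof}
Let $t_1=1$ and $t_k=\sum_{0<j<k} t_jt_{k-j}$, so that $t_k\le4^k$. Induction in (\ref{eq:rec}) gives
\begin{equation}\label{eq:maj}
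|c_k|\le t_k(1-|\mu|)^{1-k}e^{D(k-1)} .
\end{equation}
Write $p/q=p_n/q_n$. For $0<j<q$ we have $\|j\theta\|\le2\|jp/q\|$, and hence $|\lambda^j-1|\le\pi|\zeta^j-1|$. So (\ref{eq:maj}) also holds for the multiplier $\zeta$ and $k\le q$, with an extra factor $\pi^{k-1}$. Therefore
$$|C_{p/q}(\mu)|\le4^{q+1}\pi^{q-1}(1-|\mu|)^{1-q}e^{D(q-1)} .$$
This proves the upper bound.

For the lower bound, take the numbers $\theta^{(A)}$ that share their first $n$ partial quotients with $\theta$. Apply Theorem \ref{asym} with $\mu_k=0$, $\gamma=1/q$ and $m=1$. By (\ref{eq:A1}), $|a_1|=|C_{p/q}(0)|/2\pi$. Also $\psi(t)=t(1-a_1t^q)^{-1/q}$, so $R(X)=|a_1|^{-1/q}$.

If $Q$ is the denominator following $q$ for $\theta^{(A)}$, then $|\delta|\ge1/(2qQ)$ and $B(\theta^{(A)})\ge B_n+(\log Q)/q$. Letting $A\to\infty$ in (\ref{eq:BC}), we obtain
$$-\frac1q\log\frac{|C_{p/q}(0)|}{2\pi}\le K-B_n+\frac{\log 2q}{q}.\qedhere$$
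\end{proof}

\begin{lem}\label{bounded}
If $r(\theta,\mu)>0$, then the sequence $|C_{p_n/q_n}(\mu)|^{1/q_n}$ is bounded.
\end{lem}
\begin{proof}
In the local coordinates $(z,w)\mapsto\varphi(z)+w\,(\mu,1)$, the map $H_{\lambda,\mu}$ becomes
$$(z,w)\mapsto\big(\lambda z+w\,a(z,w),\ w\,b(z,w)\big),\qquad a(0)=0,\quad b(0)=\mu .$$
Near the origin $|a|+|b|<1$, so this map does not increase $|z|+|w|$. For $p/q=p_n/q_n$, the map $H_{\zeta,\mu}$ differs from it by $O(q^{-2})$. Hence, for large $n$, the maps $F=H_{\zeta,\mu}^q$ are uniformly bounded on a fixed neighborhood of the origin.

Now use linear coordinates $(z,w)$ in the eigenbasis $(1,1/\zeta)$, $(\mu,1)$. Then $DF(0)=\operatorname{diag}(1,\mu^q)$. By the Cauchy estimates and the Implicit Function Theorem, the equation $F_2(z,w)=w$ defines a graph $w=f(z)$ over a disk $|z|\le\eps$ independent of $n$. The function $G(z)=F_1(z,f(z))-z$ is uniformly bounded on that disk.

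The formal curve $\Gamma(t)=(t+O(t^2),O(t^2))$ satisfies
$$F(\Gamma(t))-\Gamma(t)=\big(qA_1t^{q+1},\,0\big)+O(t^{q+2}).$$
The second component shows that $\Gamma_2-f\circ\Gamma_1=O(t^{q+2})$. The first then gives $G(z)=qA_1z^{q+1}+O(z^{q+2})$. Thus $|A_1|\le K\eps^{-q-1}$, and (\ref{eq:A1}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
(i) Choose $n_k$ with $B_{n_k}\ge2^k$, and put $v=\sum_{k\ge1}2^{-k}v_{n_k}$. By Lemma \ref{compact}, $v$ is subharmonic in $\DD$ and $v(0)>-\infty$. If $r(\theta,\mu)>0$, Lemma \ref{bounded} gives $v_{n_k}(\mu)\le K(\mu)-2^k$. Hence $v(\mu)=-\infty$, and the set of such $\mu$ is polar.

(ii) The first inequality follows from (\ref{eq:maj}). The subharmonic functions $k^{-1}\log|c_k(\mu)|$ are locally uniformly bounded above, and their upper limit is $-\log r(\theta,\mu)$. By Fatou's lemma, $-\log r(\theta,0)$ is at most the mean of $-\log r$ over $|\mu|=s$. Now apply (\ref{eq:BC}).

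(iii) Fix $s<1$. Every reduced $p/q\in(0,1)$ is a convergent of index $n\ge2$ of some irrational number. By Lemma \ref{compact} and Cartan's estimate for subharmonic functions,
$$\operatorname{area}\{|\mu|\le s:\ |C_{p/q}(\mu)|<e^{-Tq}\}\le Ke^{-cT},$$
where $K$ and $c>0$ depend only on $s$. Take $T=(3/c)\log q$. The Borel--Cantelli lemma shows that for almost every $\mu\in\DD$ there is $L$ such that
\begin{equation}\label{eq:low}
|C_{p/q}(\mu)|\ge q^{-Lq}\qquad\text{for all reduced $p/q$ with $q$ large.}
\end{equation}

Fix such a $\mu$ and let $r(\theta,\mu)>0$. Put $p/q=p_n/q_n$ and $Q=q_{n+1}$; we may assume that $Q\ge20q$. Regard $S=\sum_{j=1}^qc_jc_{q+1-j}$ as a function of a complex rotation number in the disk of radius $1/(10q^2)$ about $p/q$. For large $q$ we have $|d_j|\ge1/(Kq)$ there for $2\le j\le q$. So $S$ is holomorphic and $|S|\le(Kq)^q$.

By (\ref{eq:four}), $|S(\theta)|=|d_{q+1}c_{q+1}|\le K^q/Q$. Since $|\theta-p/q|<1/(qQ)$, the Cauchy estimate gives
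$$|C_{p/q}(\mu)|=|S(p/q)|\le(Kq)^q/Q .$$
Comparing this with (\ref{eq:low}), we get $\log Q=O(q\log q)$.
\end{proof}

\section{Stable families of Siegel disks}\label{sec:stab}

\begin{proof}[Proof of Theorem \ref{mainB}]
(i) Let $\Omega'\subset\Omega$ be a disk in which the Jordan parameters have positive area. Since $\log r$ is harmonic, $r=|\varrho|$ for a holomorphic function $\varrho$ on $\Omega'$. By (\ref{eq:four}), the map
$$\Phi(\mu,t)=\varphi_\mu(\varrho(\mu)t)$$
is bounded and holomorphic on $\Omega'\times\DD$. Put
$$\omega_\eps(\mu)=\sup\{\|\Phi(\mu,t)-\Phi(\mu,t')\|:\ t,t'\in\DD,\ |t-t'|\le\eps\}.$$
The disk $\Delta_{\theta,\mu}$ is Jordan exactly when $\omega_\eps(\mu)\to0$ as $\eps\to0$.

Fix $\mu_1\in\Omega'$. Let $\mathfrak m$ be the image of normalized area under a conformal isomorphism $(\DD,0)\to(\Omega',\mu_1)$. Each function $\log\|\Phi(\cdot,t)-\Phi(\cdot,t')\|$ is subharmonic and bounded above, so
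$$\log\omega_\eps(\mu_1)\le\int\log\omega_\eps\,d\mathfrak m .$$
The right side tends to $-\infty$ by monotone convergence. Thus every parameter in $\Omega'$ is Jordan. Chains of overlapping disks extend this conclusion to $\Omega$.

For $|t|=1$, the map $\mu\mapsto\Phi(\mu,t)$ is a bounded pointwise limit of holomorphic maps. It is therefore holomorphic, and $H_{\lambda,\mu}(\Phi(\mu,t))=\Phi(\mu,\lambda t)$.

(ii) Write $\xi(\mu)=\varphi_\mu(\varrho(\mu))$ with $|\varrho(\mu)|=r(\theta,\mu)$, and let $\pi_1(x,y)=x$. Since the powers of $\lambda$ are equidistributed,
$$\frac1N\sum_{k<N}\lambda^{-k}\,\pi_1H_{\lambda,\mu}^k(\xi(\mu))\longrightarrow\int_0^1e^{-2\pi is}\,u_\mu(\varrho(\mu)e^{2\pi is})\,ds=\varrho(\mu).$$
The functions on the left are holomorphic and bounded by $4$. Hence $\varrho$ is holomorphic. It has no zeros, so $\log r=\log|\varrho|$ is harmonic.
\end{proof}

\section{Degenerate parabolic points and bifurcations}\label{sec:bif}

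\subsection{Zeros of the first coefficient}
The next proof uses reduction modulo $2$, in the spirit of Gleason's argument for the centers of hyperbolic components.

\begin{prop}\label{zero}
Let $q=2^k-1$ with $k\ge2$, and let $p$ be prime to $q$. Then $C_{p/q}$ has a zero $\mu_0$ with $0<|\mu_0|\le1$ and $\mu_0^q\ne1$.
\end{prop}
\begin{proof}
We first show that $C=C_{p/q}$ has a pole at $\mu=1$. Among $d_2,\dots,d_q$, only $d_q$ vanishes there. So $C-2S/d_q$ is regular at $1$, where $S=\sum_{0<j<q}c_jc_{q-j}$. We need $S(1)\ne0$.

By Galois conjugation we may assume that $p=1$. Then, for $2\le n<q$, the numbers
$$d_n(1)=-4e^{\pi i/q}\sin\frac{\pi(n-1)}q\,\sin\frac{\pi n}q$$
all have the same argument. Since $S$ is a homogeneous polynomial in their reciprocals with positive coefficients, $S(1)\ne0$.

Let $\mathcal O$ be the localization of $\mathbb Z[\zeta]$ at a prime above $2$. As $q$ is odd, the $q$-th roots of unity remain distinct in the residue field. So $d_2,\dots,d_q$ are units of $\mathcal O[\mu,(1-\mu^q)^{-1}]$. In characteristic $2$, (\ref{eq:rec}) gives $c_{2n}=c_n^2/d_{2n}$, and
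\begin{equation}\label{eq:mod2}
C\equiv c_{2^{k-1}}^2\equiv\prod_{j=1}^{k-1}d_{2^j}^{-2^{k-j}} .
\end{equation}
In particular, $C(0)$ is a unit of $\mathcal O$.

Suppose that every zero of $C$ in $\CC$ is a $q$-th root of unity. Then
$$C(\mu)=C(0)\prod_{\omega^q=1}(1-\mu/\omega)^{e_\omega},\qquad e_\omega\in\mathbb Z,\quad e_1<0 .$$
So the reduction of $C$ has a pole at $1$. This contradicts (\ref{eq:mod2}), because $d_{2^j}$ vanishes only at $\zeta^{2^j}\ne1$.

Thus $C$ has a zero $\mu_0\neq0$ with $\mu_0^q\ne1$. Finally, $\overline{d_n(1/\bar\mu)}=d_n(\mu)/(\zeta\mu)$. By homogeneity $1/\bar\mu_0$ is also a zero, so we can arrange that $|\mu_0|\le1$.
\end{proof}

\begin{prop}\label{five}
The function $C_{1/5}$ has a zero $\mu_*$ in the open disk $\DD$.
\end{prop}
\begin{proof}
The recursion gives $C_{1/5}=2c_5+2c_2c_4+c_3^2=2P/(d_2^3d_3^2d_4d_5)$, where
$$P=d_2d_3(8d_2+2d_3+4d_4)+d_3d_5(4d_2+d_3)+2d_2d_4d_5 .$$
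The variable $y=i\tan(\pi/5)\,(\zeta+\mu)/(\zeta-\mu)$ maps $\DD$ onto the upper half-plane. Recall that $2\cos(2\pi/5)=\theta_*$. Up to the common factor $i(\zeta-\mu)\sin(2\pi/5)$,
$$(d_2,d_3,d_4,d_5)=\big(y+1,\ (2+\theta_*)y+\theta_*,\ (2+\theta_*)y-\theta_*,\ y-1\big).$$
Using $\theta_*^2=1-\theta_*$, we find that $P$ is the cube of this factor times
$$(63+35\theta_*)y^3+(63+47\theta_*)y^2+(5+21\theta_*)y+(9\theta_*-3).$$
A real cubic $\sum b_jy^j$ with only real roots satisfies Newton's inequality $b_1^2\ge3b_0b_2$. Here $0<b_1<18$, $b_0>2.5$ and $b_2>92$, so the inequality fails. Hence there is a root in the upper half-plane.
\end{proof}

Numerically, $|\mu_*|\approx0.65$.

\subsection{Bifurcations near a zero}

\begin{prop}\label{bif}
Suppose that $C_{p/q}(\mu_0)=0$, $|\mu_0|\le1$ and $\mu_0^q\ne1$. Then on at least one side of $p/q$, every admissible $\theta$ close enough to $p/q$ has a non-polar bifurcation locus.
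\end{prop}
\begin{proof}
By Lemma \ref{compact}, $C_{p/q}(0)\ne0$, so $\mu_0\ne0$. Write $\mu=\mu_0e^{is}$. Then $\mu\in\DD$ whenever $\operatorname{Im}s>0$.

\smallskip\noindent\emph{Step 1: choice of scales.}
Let $j_l\in\{0,1,\dots,\infty\}$ be the order of vanishing of $A_l(\zeta,\mu_0e^{is})$ at $s=0$. When $j_l$ is finite, write the leading term as $2\pi i\,\alpha_ls^{j_l}$. We have $1\le j_1<\infty$. By Lemma \ref{finite}, $j_\nu=0$ for some $\nu\ge2$. Put
$$\kappa=\min\Big\{\frac{l-1}{lj_1-j_l}:\ l\ge2,\ j_l<lj_1\Big\},\qquad \gamma=\frac{1-\kappa j_1}q .$$
The index $l=\nu$ gives the value $(\nu-1)/(\nu j_1)$, and larger indices give larger values. So the minimum exists, $0<\kappa<1$, and $\gamma>0$. By construction,
$$\kappa j_l+lq\gamma\ge1\qquad\text{for all }l\ge1 .$$
Let $I$ be the finite set of indices for which equality holds. It contains $1$ and at least one index $l$ with $j_l/l<j_1$.

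For $a\in\CC^*$ define
$$X^\pm_a(Z)=Z\Big(1\pm\sum_{l\in I}\alpha_la^{j_l}Z^{lq}\Big),\qquad h_\pm(a)=-\log R(X^\pm_a).$$

\smallskip\noindent\emph{Step 2: passage to the limit.}
For admissible $\theta$ and $\operatorname{Im}a>0$, put
$$h_\theta(a)=\gamma\log|\delta|-\log r\big(\theta,\ \mu_0\exp(ia|\delta|^\kappa)\big).$$
Let $\delta_k\to0$ with a fixed sign $\pm$, and let $a^{(k)}\to a$ with $\operatorname{Im}a>0$. We apply Theorem \ref{asym} with $\mu_k=\mu_0\exp(ia^{(k)}|\delta_k|^\kappa)$ and $m=\max I$.

The condition on $1-|\mu_k|$ holds because $\kappa<1$. Also $A_l(\lambda_k,\mu_k)=A_l(\zeta,\mu_k)+O(\delta_k)$. Hence $a_{l,k}\to\pm\alpha_la^{j_l}$ for $l\in I$, and $a_{l,k}=O(|\delta_k|^\beta)$ for $l\notin I$, with a fixed $\beta>0$.

The theorem gives $h_{\theta_k}(a^{(k)})\to h_\pm(a)$. Since the sequences are arbitrary, $h_\pm$ is continuous in the upper half-plane, and $h_\theta\to h_\pm$ locally uniformly there.

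Suppose that the proposition is false. Then for each sign there is a sequence $\theta_k$ as above with $\Bif(\theta_k)$ polar. A bounded function that is harmonic off a closed polar set agrees off that set with a harmonic function. The complement of a polar set is dense, so these harmonic functions also converge locally uniformly to $h_\pm$. Thus both $h_+$ and $h_-$ are harmonic in the upper half-plane.

\smallskip\noindent\emph{Step 3: a rotational symmetry.}
Since $\kappa j_l+lq\gamma=1$ for $l\in I$,
$$X^\pm_{e^{\pi i\kappa}a}(e^{\pi i\gamma}Z)=e^{\pi i\gamma}X^\mp_a(Z).$$
Therefore $h_\pm(e^{\pi i\kappa}a)=h_\mp(a)$. It follows that $h_+$ is harmonic in each rotation of the upper half-plane by a multiple of $\pi\kappa$. As $0<\kappa<1$, these half-planes cover $\CC^*$. So the mean of $h_+$ over $|a|=t$ is an affine function of $\log t$.

On the other hand, Lemma \ref{radius} gives
$$h_+(a)=\max_{l\in I}\Big(\frac{j_l}{lq}\log|a|\Big)+O(1)\qquad\text{on }\CC^* .$$
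The numbers $j_l/l$, $l\in I$, are not all equal. So the slopes at $0$ and at $\infty$ differ, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
(i) The reduced fractions with denominator $q$ become dense in $(0,1)$ as $q\to\infty$. Every open interval therefore contains one with $q=2^k-1$. Apply Propositions \ref{zero} and \ref{bif}, and then Lemma \ref{adm}.

(ii) Apply Theorem \ref{asym} to $\theta^{(A)}=[0;5,A,1,1,\dots]$, with $\mu_k=\mu_*$, $\gamma=1/5$ and $m=1$. By Proposition \ref{five}, $a_1=0$, so $R(X)=\infty$. Hence
$$\log r(\theta^{(A)},\mu_*)-\tfrac15\log|\delta|\to+\infty .$$
Since $B(\theta^{(A)})\ge-\frac15\log|\delta|-O(1)$, the claim follows.
\end{proof}

\section{Proof of the near-parabolic asymptotics}\label{sec:proof}

\subsection{A Siegel lemma with almost no loss of radius}
We use the classical counting argument of Siegel and Brjuno.

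\begin{lem}\label{siegel}
For each $s<1$ there is $\eps_0>0$ with the following property. Let $0<\eps,\eta\le\eps_0$, $|\mu|<1$ and $|\lambda|=1$, and assume that $|\lambda^n-1|\ge\min(\eta,n^{-2})$ for all $n\ge1$. Let
$$F(T,W)=\big(\lambda T+f_1(T,W),\ \mu W+f_2(T,W)\big)$$
be holomorphic on $\DD^2$. Suppose that $f_1,f_2$ vanish to second order at $0$, and that $|f_1|\le\eps\eta$ and $|f_2|\le\eps(1-|\mu|)$.

Then there is a holomorphic map $\chi:\{|t|<s\}\to\DD^2$ with $\chi(0)=0$, $\chi'(0)=(1,0)$ and $F(\chi(t))=\chi(\lambda t)$.
\end{lem}
\begin{proof}
Put $\omega_n=\min(1,2|\lambda^n-1|/\eta)$. The divisors in the equation for the formal solution $\sum\chi_nt^n$ are $\lambda^n-\lambda$ and $\lambda^n-\mu$. In the maximum norm, the Cauchy estimates give
$$|\chi_n|\le\frac{2\eps}{\omega_{n-1}}\sum_{j\ge2}(j+1)\sum_{n_1+\dots+n_j=n}|\chi_{n_1}|\cdots|\chi_{n_j}| .$$
Hence $|\chi_n|\le y_n\Pi_n$, where $y=\sum y_nt^n$ solves
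$$y=t+2\eps\sum_{j\ge2}(j+1)y^j,$$
and $\Pi_n$ is the maximum of $\prod_v\omega_{n_v-1}^{-1}$ over rooted trees with $n$ leaves. Here $v$ runs over the internal vertices, each of which has at least two children, and $n_v$ is the number of leaves below $v$.

Fix $\tau\le\eta/2$, and call $v$ \emph{small} if $|\lambda^{n_v-1}-1|<\tau$. Note that $|\lambda^j-1|<2\tau$ with $j\ge1$ forces $j>L=(2\tau)^{-1/2}$.

If a small vertex $v$ has no small proper descendant, then $n_v>L$. If it has exactly one maximal small proper descendant $v'$, then $n_v-n_{v'}>L$. The sets of leaves counted in these two cases are pairwise disjoint, so there are at most $n/L$ such vertices. The remaining small vertices are branch points of the forest of small vertices. They are no more numerous than those of the first kind.

So there are at most $2n\sqrt{2\tau}$ small vertices, and
$$\log\Pi_n\le\int_0^{\eta/2}2n\sqrt{2\tau}\,\frac{d\tau}\tau=4n\sqrt\eta .$$

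Choose $s<s_1<s_2<1$. For small $\eps_0$ we have $se^{4\sqrt\eta}\le s_1$ and $s_1+2\eps\sum_{j\ge2}(j+1)s_2^j\le s_2$. The second inequality gives $y(s_1)\le s_2$ by monotone iteration. Thus $\sum|\chi_n|s^n\le s_2$.
\end{proof}

\subsection{Coordinates}
We now prove Theorem \ref{asym}. We omit the index $k$ where possible, and write $R=R(X)$. Fix an integer $N>mq$ with $N\gamma\ge6$. Let $\Gamma_N$ and $g_N$ be the Taylor polynomials of degree $N$ of $\Gamma$ and $g$. With $\mathbf v=(\mu,1)$, put
$$\Psi(z,w)=\Gamma_N(z)+\frac{w\,\mathbf v}{\det(\Gamma_N'(z),\mathbf v)} .$$
This is a chart on a neighborhood of the origin independent of $k$, and $\det D\Psi(z,0)=1$. In this chart, $H_{\lambda,\mu}$ has linear part $\operatorname{diag}(\lambda,\mu)$ and takes the form
$$z'=g_N(z)+O(|w|+|z|^{N+1}),\qquad w'=b(z)w+O(|w|^2+|z|^{N+1}).$$
Since $H_{\lambda,\mu}$ has constant Jacobian, $b(z)=\lambda\mu/g_N'(z)+O(z^N)$.

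Put $z=\rho Z$ and $w=\sigma W$, where $\sigma=\rho|\delta|^3$. The first equation becomes
\begin{equation}\label{eq:Z}
Z'=\lambda Z\Big(1+2\pi i\delta\sum_{lq<N}a_{l,k}Z^{lq}\Big)+O\big(|\delta|^3|W|+|\delta|^6|Z|^{N+1}\big).
\end{equation}
For bounded $Z$ we have $g_N'(\rho Z)=\lambda+O(\delta)$. So on bounded sets of $(Z,W)$,
\begin{equation}\label{eq:bdd}
Z'=\zeta\big(Z+2\pi i\delta X(Z)\big)+o(\delta),\qquad W'=\mu W+O(\delta).
\end{equation}

\subsection{The lower bound}
Fix $R'<R$. On $|t|\le R'$ we have
$$\psi(\lambda t)=\zeta\psi(e^{2\pi i\delta}t)=\zeta\big(\psi(t)+2\pi i\delta X(\psi(t))\big)+O(\delta^2).$$
By Lemma \ref{radius}, we may substitute $Z=\psi(R'T)$. Then (\ref{eq:bdd}) becomes a map $(\lambda T+f_1,\mu W+f_2)$ on $\DD^2$, with
$$f_1=o(\delta),\qquad f_2=O(\delta)=o(1-|\mu|).$$
For any $s<1$ and large $k$, Lemma \ref{siegel} applies with $\eta=|\delta|$.

By uniqueness of the formal invariant curve, the resulting curve is $t\mapsto\varphi(\rho R't)$ in the original coordinates. Hence $r\ge\rho R's$, which proves the first assertion.

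The argument also shows the following. On any closed disk $|t|\le R''<R$, for large $k$,
\begin{equation}\label{eq:ZW}
\varphi(\rho t)=\Psi\big(\rho Z(t),\sigma W(t)\big),
\end{equation}
where $Z$ and $W$ are holomorphic and bounded uniformly in $k$. Moreover, $Z(0)=0$ and $\frac{dZ}{dt}(0)=1$.

\subsection{The upper bound}
Assume that $a_m\ne0$, so that $R<\infty$. Suppose that $r\ge\rho R_1$ along a subsequence, for some $R_1>R$. Fix $R_2\in(R,R_1)$.

By (\ref{eq:four}), (\ref{eq:ZW}) and the Three Circles Theorem, $\varphi(\rho t)\to0$ uniformly on $|t|\le R_2$. So (\ref{eq:ZW}) defines $Z$ and $W$ on this disk, and there
$$|Z|,|W|\le1/\sigma=|\delta|^{-3-\gamma}.$$

Fix $\eps>0$ with $2(N+1)\eps<\min(1,\beta)$. Apply the Three Circles Theorem again, with inner radius close to $R$. It gives $R_3\in(R,R_2)$ such that, for large $k$,
$$|Z|,|W|\le|\delta|^{-\eps}\qquad\text{on }|t|\le R_3 .$$
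Put $X_k(Z)=Z(1+\sum_{l\le m}a_{l,k}Z^{lq})$. By (\ref{eq:Z}) and the choice of $\eps$,
\begin{equation}\label{eq:step}
Z(\lambda t)=\zeta\big(Z(t)+2\pi i\delta X_k(Z(t))\big)+o(\delta)
\end{equation}
uniformly on $|t|\le R_3$.

For $0\le j\le q$, this gives $Z(\lambda^jt)=\zeta^jZ(t)+O(|\delta|^{1-(N+1)\eps})$. Consequently $X_k(Z(\lambda^jt))=\zeta^jX_k(Z(t))+o(1)$. Multiply (\ref{eq:step}) at the point $\lambda^jt$ by $\zeta^{-j-1}$, and sum over $0\le j<q$:
$$Z(e^{2\pi iq\delta}t)-Z(t)=2\pi iq\delta\,X_k(Z(t))+o(\delta).$$
Fix $R_4\in(R,R_3)$. On $|t|\le R_4$, the left side equals $2\pi iq\delta\,t\frac{dZ}{dt}+O(|\delta|^{2-\eps})$ by the Cauchy estimates. Therefore
\begin{equation}\label{eq:ode}
t\frac{dZ}{dt}-X_k(Z)\to0\qquad\text{uniformly on }|t|\le R_4 .
\end{equation}

Let $M(s)=1+\max_{|t|\le s}|Z(t)|$. The polynomials $X_k$ converge to $X$ and have the same degree, which is at least $2$. So (\ref{eq:ode}) and the Cauchy estimate give
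$$M(s)^2\le\frac{K\,M(s')}{s'-s}\qquad(0\le s<s'\le R_4),$$
with $K$ independent of $k$. Iterate this inequality along $s_j=R_4-2^{-j}(R_4-s)$. Since $M(R_4)$ is finite for each $k$, we obtain
$$M(s)\le\prod_{j\ge0}\Big(\frac{2^{j+1}K}{R_4-s}\Big)^{2^{-j-1}}=\frac{4K}{R_4-s}.$$

The functions $Z$ thus form a normal family on $|t|<R_4$. By (\ref{eq:ode}), any limit solves $t\frac{dZ}{dt}=X(Z)$ with $Z(t)=t+O(t^2)$, and so equals $\psi$. Then $\psi$ converges on a disk of radius $R_4>R$. This contradiction proves Theorem \ref{asym}.\qed

\end{document}
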